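# Fractional Brownian images with drift: a short proof by comparing neighbouring cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a fractional Brownian motion in $\mathbb R^d$ of index $H$. Erraoui and Hakiki proved that $(B+f)(A)$ has positive Lebesgue measure if the graph of $f$ over $A$ has parabolic dimension greater than $Hd$. They obtained non-empty interior under the stronger assumptions that $\dim A>Hd$, $A$ is closed and $f$ is continuous. We prove both results by one elementary argument: a Chernoff bound shows that neighbouring dyadic cubes receive almost the same occupation measure. The argument gives a continuous occupation density and non-empty interior under the weaker hypothesis, for Borel $f$ and $A$. This answers a question of Erraoui and Hakiki.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion of index $H\in(0,1)$. Let $f:[0,1]\to\mathbb R^d$ be a Borel function and $A\subset[0,1]$ a Borel set. Write
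$$X=B+f,\qquad \mathrm{Gr}_A(f)=\{(t,f(t)):t\in A\}.$$

A *parabolic box of size $\delta$* is the product of an interval of length $\delta$ and a cube in $\mathbb R^d$ of side $\delta^H$. The *parabolic dimension* $\dim_{\Psi,H}F$ is the infimum of those $\beta>0$ for which $F$ can be covered by boxes of sizes $\delta_j$ with $\sum_j\delta_j^\beta$ arbitrarily small. Projecting covers to the time axis shows that
$$\dim A\le\dim_{\Psi,H}\mathrm{Gr}_A(f),\tag{1}$$
where $\dim$ is Hausdorff dimension.

### Known results

For $f=0$ and $\dim A>Hd$, the set $B(A)$ almost surely has interior points. This is due to Kaufman [7] for linear Brownian motion, and to Pitt [12] and Kahane [6] in general. Shieh and Xiao [13] treat other Gaussian fields. With a drift, Peres and Sousi [11] proved that almost surely
$$\dim X(A)=\min\{d,\ H^{-1}\dim_{\Psi,H}\mathrm{Gr}_A(f)\}.$$
The two main theorems of Erraoui and Hakiki [2] are the following.

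* **(I)** [2, Theorem 3.2] If $\dim_{\Psi,H}\mathrm{Gr}_A(f)>Hd$, then $X(A)$ almost surely has positive Lebesgue measure. The proof gives an occupation density in $L^2(dx\otimes\mathbb P)$.
* **(II)** [2, Theorem 3.5] If $f$ is continuous, $A$ is closed and $\dim A>Hd$, then $X(A)$ almost surely has non-empty interior. The proof gives a continuous occupation density.

They ask whether the hypothesis of (I) implies the conclusion of (II) [2, Remark 3.6]. I know of no earlier answer. Their later paper [3] obtains positive measure, with positive probability, under a capacity condition.

### The result

**Theorem.** *Let $f$ and $A$ be Borel, with $\dim_{\Psi,H}\mathrm{Gr}_A(f)>Hd$. There is a non-random probability measure $\nu$ on a compact subset of $A$ such that, almost surely, the occupation measure*
$$\mu(E)=\nu\{t:X(t)\in E\}$$
*has a Hölder continuous density $L$, and $\{L>0\}$ is a non-empty open subset of $X(A)$. Moreover $\mathbb E\int L^2\,dx<\infty$.*

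By (1), this contains both (I) and (II), and it answers the question. The threshold $Hd$ cannot be lowered, by the formula of Peres and Sousi.

### What is new in the proof

The proof of (I) in [2] uses a differentiation criterion of Geman and Horowitz and two dyadic estimates with a logarithmic cutoff. The proof of (II) is separate and follows the classical moment method. It writes every even moment of $L(x)-L(y)$ as a multiple Fourier integral. It bounds that integral using two-sided strong local nondeterminism, a lemma of Cuzick and DuPreez, and estimates for covariance determinants and products of conditional variances. It then applies Kolmogorov's criterion to $L$.

We need none of these steps. Take two neighbouring cubes of side $r$, and cut time into blocks over which $B$ moves a little further than $r$.

1. By the dimension hypothesis, one block puts much less mass than $r^d$ into either cube.
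2. Seen from one block earlier, the two cubes are almost equally likely to be visited, because a Gaussian density is nearly constant below its own scale.
3. By a Chernoff bound, the two cubes therefore receive almost the same total mass.

A measure with this property at all small scales has a continuous density. The only Gaussian computation in this argument compares the standard normal density at two nearby points.

Using a large deviation bound at each scale to obtain continuous densities is an idea from fractal percolation; see Peres and Rams [10] and Shmerkin and Suomala [14]. There the independence is between regions of space, whereas here we use the time filtration. Conditioning on the past of $B$ is also the basis of the stochastic sewing approach to local times [1, 9], and conditioning with a time lag appears in [9]. The exponential estimate in Step 3 below is in the style of Freedman [4]. No result from these papers is used.

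### Three standard facts

The proof quotes only the following.

**(F1) Frostman's lemma.** If $F$ is Borel and $0<\kappa<\dim_{\Psi,H}F$, then some Borel probability measure on $F$ gives mass at most $C\delta^\kappa$ to every parabolic box of size $\delta$. See [15, Lemma 4] and [11, Section 2], or [5] for general metric spaces.

**(F2) Hölder continuity.** Almost surely, $B$ is Hölder continuous on $[0,1]$ of every order less than $H$ [6, Chapter 18].

**(F3) The moving average representation** [8]. We may realise $B$ as
$$B(t)=c_H\int_{-\infty}^0\big[(t-u)^{H-1/2}-(-u)^{H-1/2}\big]\,dW(u)+c_H\int_0^t(t-u)^{H-1/2}\,dW(u),$$
where $W$ is a two-sided Brownian motion in $\mathbb R^d$. Let $\mathcal F_s$ be the completed $\sigma$-field generated by the increments of $W$ up to time $s$. Then $B$ is adapted. For $0\le s<t$, splitting the last integral at $s$ gives
$$B(t)=(\text{an }\mathcal F_s\text{-measurable vector})+c\,(t-s)^HZ,$$
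where $c=c(H)>0$ and $Z$ is a standard Gaussian vector independent of $\mathcal F_s$.

We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set. The constant $C$ may change from line to line.

## 2. Continuous density and interior points

### The measure

Choose $a>d$ with $Ha<\dim_{\Psi,H}\mathrm{Gr}_A(f)$, and apply (F1) with $\kappa=Ha$ to the Borel set $\mathrm{Gr}_A(f)$. Restrict the resulting measure to a compact subset of the graph of positive mass, normalise it, and project it to the time axis. This gives a probability measure $\nu$ on a compact set $K\subset A$ such that $\mathrm{Gr}_K(f)$ is compact and
$$\nu\{t:\ |t-s|^H\le\rho,\ |f(t)-y|\le\rho\}\le C\rho^a\qquad(s\in[0,1],\ y\in\mathbb R^d,\ \rho>0).\tag{2}$$
The occupation measure $\mu$ is carried by $X(K)$. This set is compact, being the image of $\mathrm{Gr}_K(f)$ under the continuous map $(t,y)\mapsto B(t)+y$.

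### A deterministic lemma

Dyadic cubes are taken half-open. Two dyadic cubes of the same side are *neighbours* if their closures meet. Put $\ell(Q)=\mu(Q)/|Q|$, and let $L_n$ be the function equal to $\ell(Q)$ on each dyadic cube $Q$ of side $2^{-n}$.

**Lemma.** *Let $\mu$ be a probability measure on $\mathbb R^d$, let $\varepsilon\in(0,1)$, and put $\eta_n=2^{-\varepsilon n}$. Suppose that, for all large $n$,*
$$1+\ell(Q)\le(1+4\eta_n)\big(1+\ell(Q')\big)\quad\text{for all neighbours }Q,Q'\text{ of side }2^{-n}.\tag{3}$$
*Then $L_n$ converges uniformly to an $\varepsilon$-Hölder continuous density of $\mu$.*

*Proof.* Let $G_n=\log(1+L_n)$, a bounded function, and let $n$ be large. By (3),
$$|G_n(x)-G_n(y)|\le4\eta_n\quad\text{if }|x-y|\le2^{-n}.$$
The children of a dyadic cube are all neighbours of one another, and the value of $\ell$ on the parent is the average of its values on the children. So (3) also gives $|G_n-G_{n-1}|\le4\eta_n$ everywhere.

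Hence $G_n$ converges uniformly to a bounded function $G$, with $|G-G_n|\le C\eta_n$. It follows that $|G(x)-G(y)|\le C\eta_n$ if $|x-y|\le2^{-n}$. Thus $L_n$ converges uniformly to the $\varepsilon$-Hölder function $L=e^G-1$. Every dyadic cube satisfies $\mu(Q)=\int_QL_n$ for large $n$, so $\mu(Q)=\int_QL$. Therefore $\mu=L\,dx$. ∎

### Proof that (3) holds almost surely

Fix $\varepsilon>0$ so small that $a(1-4\varepsilon)>d+3\varepsilon$. Given $n$, set
$$r=2^{-n},\qquad \eta=r^\varepsilon,\qquad \delta=(r/\eta^3)^{1/H},\qquad \rho=r/\eta^4,\qquad b=\eta^3r^d.$$
All of these are positive powers of $r$, and $\rho^a=o(b)$ by the choice of $\varepsilon$. For integers $0\le k\le1/\delta$, define the time blocks and their observation times by
$$I_k=K\cap[k\delta,(k+1)\delta),\qquad s_k=\max(k-1,0)\,\delta.$$

Fix neighbours $Q,Q'$ of side $r$ and a point $x$ common to their closures. In Steps 1–3, $n$ exceeds a non-random threshold that does not depend on $Q$ or $Q'$.

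**Step 1: each block contributes little.** Let
$$J_k=\{t\in I_k:\ |f(t)+B(s_k)-x|\le\rho\}.$$
This set is determined by $B(s_k)$. Since $\delta^H\le\rho$, (2) gives $\nu(J_k)\le C\rho^a\le b$, whatever the value of $B(s_k)$. So the random variables
$$U_k=\frac1b\,\nu\{t\in J_k:X(t)\in Q\},\qquad V_k=\frac1b\,\nu\{t\in J_k:X(t)\in Q'\}$$
take values in $[0,1]$. They are $\mathcal F_{s_{k+2}}$-measurable, since $s_{k+2}=(k+1)\delta$.

Let $\Omega_n$ be the event that $|B(t)-B(s)|\le\rho/2$ for all $s,t\in[0,1]$ with $|t-s|\le2\delta$. We have $\rho=\delta^\beta$ with $\beta=H(1-4\varepsilon)/(1-3\varepsilon)<H$. By (F2), almost surely $\Omega_n$ holds for all large $n$.

On $\Omega_n$, any $t\in I_k$ with $X(t)\in Q\cup Q'$ lies in $J_k$, because $|X(t)-x|\le\sqrt d\,r\le\rho/2$. Therefore
$$\sum_kU_k=\frac{\ell(Q)}{\eta^3},\qquad\sum_kV_k=\frac{\ell(Q')}{\eta^3}\qquad\text{on }\Omega_n.\tag{4}$$
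The event $\Omega_n$ plays no part in Steps 2 and 3.

**Step 2: the two cubes are almost equally likely.** Let $k\ge1$, and write $\mathbb P_k,\mathbb E_k$ for conditioning on $\mathcal F_{s_k}$. If $t\in I_k$, then $t-s_k\ge\delta$. By (F3),
$$X(t)=m+\sigma Z,\qquad\sigma\ge cr/\eta^3,$$
where $m$ is $\mathcal F_{s_k}$-measurable, $\sigma$ is non-random, and $Z$ is standard Gaussian and independent of $\mathcal F_{s_k}$. The events $X(t)\in Q$ and $X(t)\in Q'$ become $Z\in S$ and $Z\in S+v$. Here $S=(Q-m)/\sigma$ has volume at most $1$, and $|v|\le C\eta^3$.

The standard Gaussian density $\gamma$ satisfies
$$\gamma(z)\le(1+\eta)\,\gamma(z+v)+\delta\qquad\text{for all }z\in\mathbb R^d.$$
Indeed, if $|z|\le1/\eta$, then $\gamma(z)/\gamma(z+v)=e^{z\cdot v+|v|^2/2}\le e^{C\eta^2}\le1+\eta$. If $|z|>1/\eta$, then $\gamma(z)\le e^{-1/(2\eta^2)}\le\delta$, because $\delta$ is a fixed power of $\eta$.

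Integrating over $S$ gives
$$\mathbb P_k(X(t)\in Q)\le(1+\eta)\,\mathbb P_k(X(t)\in Q')+\delta.$$
Since $J_k$ is determined by $B(s_k)$, Fubini's theorem lets us integrate this over $t\in J_k$ against $\nu/b$. As $\nu(J_k)\le b$, we get
$$\mathbb E_kU_k\le(1+\eta)\,\mathbb E_kV_k+\delta.\tag{5}$$

**Step 3: a Chernoff bound.** Put $\theta=\eta(1+4\eta)$ and $Y_k=\eta U_k-\theta V_k$. Since $U_k,V_k\in[0,1]$, we have $|Y_k|\le1$ and $Y_k^2\le\eta^2U_k+\theta^2V_k$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain, for $k\ge1$,
$$\mathbb E_ke^{Y_k}\le1+(\eta+\eta^2)\,\mathbb E_kU_k-(\theta-\theta^2)\,\mathbb E_kV_k\le1+\delta.$$
The last inequality follows from (5), because
$$(\eta+\eta^2)(1+\eta)=\eta+2\eta^2+O(\eta^3),\qquad\theta-\theta^2=\eta+3\eta^2+O(\eta^3).$$

Let $T$ be the sum of the $Y_k$ over the odd $k$, or over the even $k\ge2$. Each $Y_k$ is $\mathcal F_{s_{k+2}}$-measurable, so successive conditioning gives
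$$\mathbb Ee^T\le(1+\delta)^{1/\delta}\le e.$$
By Markov's inequality, $\mathbb P(T>1/\eta)\le e^{1-1/\eta}$. Combining the two parities with the trivial bound $Y_0\le1/\eta$ gives
$$\mathbb P\Big(\sum_kY_k>\frac3\eta\Big)\le2e^{1-1/\eta}.\tag{6}$$

**Step 4: conclusion.** There are at most $3^d(2n2^n)^d$ ordered pairs of neighbours $(Q,Q')$ of side $2^{-n}$ with $Q\subset[-n,n]^d$. Since $1/\eta=2^{\varepsilon n}$, the bounds (6) are summable over these pairs and over $n$. By Borel–Cantelli and (4), almost surely, for all large $n$ and all these pairs,
$$\ell(Q)-(1+4\eta)\,\ell(Q')=\eta^2\sum_kY_k\le3\eta.$$
This implies the inequality in (3). Since $X(K)$ is bounded, for large $n$ every other cube $Q$ has $\ell(Q)=0$, and then the inequality is trivial. So (3) holds almost surely for all large $n$.

By the Lemma, $\mu$ almost surely has a Hölder continuous density $L$. The set $\{L>0\}$ is open, and it is non-empty because $\int L=1$. The complement of $X(K)$ is open and $\mu$-null, so the continuous function $L$ vanishes there. Hence $\{L>0\}\subset X(K)\subset X(A)$. ∎

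This proves (I), (II) and all the almost sure assertions of the Theorem. It applies to every probability measure $\nu$ satisfying (2) that is carried by a set over which $f$ has compact graph. In particular, it applies to the ordinary Frostman measures used for (II) in [2]. We have not tried to optimise the Hölder exponent $\varepsilon$.

## 3. The mean square bound

The density $L$ is continuous with compact support, so $\int L^2<\infty$ almost surely. It remains to bound the expectation, which we do by a short form of the usual second moment calculation.

We have $e^{-u^2/2}\le C\max(1,u)^{-d}$ for $u\ge0$. So for $s\ne t$, the density $p_{s,t}$ of $X(t)-X(s)$ satisfies
$$p_{s,t}(y)\le C\max\big(|t-s|^H,\ |f(t)-f(s)-y|\big)^{-d}.$$
By (2), $\nu$ has no atoms and $\nu\{t:p_{s,t}(y)>u\}\le Cu^{-a/d}$ for $u>0$. Since $a>d$ and $\nu$ is a probability measure, $\int p_{s,t}(y)\,d\nu(t)\le C$ uniformly in $s$ and $y$. Therefore
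$$\mathbb E\int L_n^2=2^{nd}\,\mathbb E\sum_Q\mu(Q)^2\le2^{nd}\int_{|y|\le\sqrt d\,2^{-n}}\iint p_{s,t}(y)\,d\nu(t)\,d\nu(s)\,dy\le C,\tag{7}$$
where the sum is over dyadic cubes of side $2^{-n}$. Fatou's lemma gives $\mathbb E\int L^2\le C$. This completes the proof of the Theorem. ∎

**Remark.** A reader who wants only positive measure needs just (2) and (7). Let $E_n$ be the union of the dyadic cubes of side $2^{-n}$ that meet $X(K)$. Cauchy–Schwarz gives $1\le|E_n|\int L_n^2$, and compactness gives $|E_n|\downarrow|X(K)|$. Hence $\mathbb E\big[1/|X(K)|\big]\le C$, so $|X(K)|>0$ almost surely.

## 4. Hölder drifts that create interior points

The remaining result of [2] on images, Theorem 4.1 there, also follows. We use the idea from [2] of exchanging the roles of noise and drift.

**Corollary.** *Let $A\subset[0,1]$ be closed and let $0<\alpha<\dim A/d$. There is an $\alpha$-Hölder function $f:[0,1]\to\mathbb R^d$ such that $(B+f)(A)$ almost surely has non-empty interior.*

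*Proof.* Choose $\alpha'\in(\alpha,\dim A/d)$, and let $B'$ be a fractional Brownian motion of index $\alpha'$, independent of $B$. Condition on $B$ and apply the Theorem to $B'$ with drift $B$. Its hypothesis holds by (1), since $\dim A>\alpha'd$. Thus $(B+B')(A)$ almost surely has non-empty interior. This event is measurable, because a compact set has interior exactly when it contains all rational points of some rational ball. By Fubini's theorem and (F2), almost every path of $B'$ is a suitable $f$. ∎
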